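\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\supp}{\mathsf{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{A Short Proof of the $A\sqrt{\log A}$ Lower Bound on the Support Size for the Amplitude-Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of the additive white Gaussian noise channel with amplitude constraint $A$ is achieved by an input with finitely many mass points. Wang, Barletta and Dytso proved an explicit lower bound of order $A\sqrt{\log A}$ on their number, valid for every $A>0$. We give a short and elementary proof of their theorem, with a better constant.

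Jensen's inequality, applied to the optimality condition, shows that the optimal output becomes exactly uniform on $[-A,A]$, outside an event of probability $O(1/A)$, once a second copy of the noise is added. Hence the low-order trigonometric moments of the optimal input are small. Positivity of the Fej\'er kernel then forces the input to have many mass points.
\end{abstract}

\section{Introduction}

The amplitude-constrained additive white Gaussian noise (AWGN) channel maps an input $X\in[-A,A]$ to
\begin{equation}
Y=X+Z,
\end{equation}
with standard normal noise $Z$ independent of $X$. Its capacity is
\begin{equation}\label{eq:capacity}
C(A)=\max_{X:\,|X|\le A}I(X;Y)=\max_{X:\,|X|\le A}h(Y)-\frac12\log(2\pi\rme).
\end{equation}
Write $X^*$ for a maximizer and $Y^*$ for its output. The problem goes back to Shannon~\cite{Shannon}. Smith~\cite{Smith} proved that the optimal input distribution exists, is unique and has finite support. This note concerns the size of that support.

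Dytso, Yagli, Poor and Shamai~\cite{DYPS} placed the support size between the orders $A$ and $A^2$, and conjectured linear growth. Wang~\cite{Wang} showed that the growth is superlinear. Wang, Barletta and Dytso~\cite{WBD} then gave the explicit bound of order $A\sqrt{\log A}$ that we reprove here. They wrap the output onto a circle and bound its $\chi^2$ divergence from the uniform distribution by low-rank approximation of a Toeplitz moment matrix, following Ma, Wu and Yang~\cite{MWY}. Two divergence inequalities convert this into a bound on relative entropy, which is compared with the capacity gap of the uniform input. The conversion needs a uniform bound on the wrapped density, and therefore a separate study of the peak and the tails of the optimal output density. The converse of Barletta and Dytso~\cite{BDeps} for nearly optimal inputs keeps the wrapping and the relative entropy estimate, and passes through Pinsker's inequality.

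The true order of growth has since been determined. Firdaus, Barletta and Dytso~\cite{FBD} proved a lower bound of order $A^{4/3}$, the rate predicted by Abbott and Machta~\cite{AM}. Li~\cite{Li} obtained the matching asymptotic formula with its leading constant; see also~\cite{Counting}. For large $A$ these results are stronger than the theorem of~\cite{WBD}. They are asymptotic statements, however, and rest on considerably longer arguments, such as weighted commutator estimates in~\cite{FBD} and a heat-flow analysis in~\cite{Li}.

\subsection{Outline and Contributions}

Our contribution is a simpler proof of the theorem of~\cite{WBD}, which is stated in Section~\ref{sec:main}. Section~\ref{sec:moments} shows that an input with $K$ mass points has a trigonometric moment of nonzero order $O(K)$ whose squared modulus is at least of order $1/K$. Section~\ref{sec:properties} shows that the squared moments of $X^*$ are at most of order $1/A^2$, up to a factor $\rme^{O(K^2/A^2)}$ that undoes the noise. Section~\ref{sec:proof} compares the two estimates, and Section~\ref{sec:conclusion} concludes.

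The use of trigonometric moments is taken from~\cite{WBD,MWY}, and the first estimate is classical. The simplification comes from the second estimate, which follows from one application of Jensen's inequality. With it, we need no moment matrices, no comparison of divergences, and no upper bound on any optimal density. Beyond the existence of $X^*$, the only facts about the channel that we use are the optimality condition and the two capacity bounds that~\cite{WBD} also quotes from the literature. Appendix~\ref{sec:appendix} recalls their short proofs.

\subsection{Notation}

Logarithms are natural, and $\log^+x=\max\{\log x,0\}$. We write $h$ for differential entropy, $H$ for discrete entropy, $f_W$ for the density of $W$, and $\phi$ for the standard normal density. The trigonometric moments of an input $X$ are
\begin{equation}
t_n(X)=\bbE\big[\rme^{i\pi nX/A}\big],\qquad n\in\bbZ.
\end{equation}

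\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
For every $A>0$, the capacity-achieving input distribution in~\eqref{eq:capacity} satisfies
\begin{equation}\label{eq:main}
|\supp(P_{X^*})|\ge\max\left\{\frac{A\sqrt{\log^+(cA)}}{2\pi},\ \sqrt{1+\frac{2A^2}{\pi\rme}},\ 2\right\},
\qquad c=\frac{2}{3\rme}\approx0.245.
\end{equation}
\end{thm}

We add two comments.
\begin{itemize}
\item Theorem~1 of~\cite{WBD} is~\eqref{eq:main} with $c\approx0.0337$. The right-hand side is nondecreasing in $c$, so their statement follows for every $A>0$.
\item The first bound in~\eqref{eq:main} also holds with the support size replaced by the smaller quantity $1/\sum_jp_j^2$, where the $p_j$ are the masses of $X^*$; see Remark~\ref{rem:collision}.
\end{itemize}

\section{Proofs and Techniques}

We first bound the trigonometric moments from below for any discrete input, and then from above for the optimal one.

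\subsection{Trigonometric Moments of Discrete Distributions}\label{sec:moments}

The next lemma is the Fej\'er kernel argument from the theory of power sums~\cite[Ch.~5]{Montgomery}, and is a form of the Welch bound~\cite{Welch}. Barletta and Dytso~\cite[Prop.~2]{BDFisher} use a continuous version in their work on Fisher information and least favorable priors.

\begin{lem}\label{lem:fejer}
Let $X$ take the values $x_1,\dots,x_K$ with probabilities $p_1,\dots,p_K$. For every integer $N\ge2$,
\begin{equation}\label{eq:fejer}
\frac1K\le\sum_{j=1}^Kp_j^2\le\frac1N+\max_{0<|n|<N}|t_n(X)|^2.
\end{equation}
\end{lem}

\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, note that
\begin{equation}
\sum_{j=1}^Kp_j^2
\le\sum_{j,k=1}^Kp_jp_k\left|\frac1N\sum_{n=1}^N\rme^{i\pi n(x_j-x_k)/A}\right|^2
=\frac1{N^2}\sum_{m,n=1}^N|t_{n-m}(X)|^2.
\end{equation}
Here the left-hand side consists of the terms with $j=k$ in the middle sum, and the equality comes from expanding the square. In the last sum, the $N$ terms with $m=n$ equal one, and every other term is at most the maximum in~\eqref{eq:fejer}.
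\end{proof}

\subsection{Properties of the Capacity-Achieving Distribution}\label{sec:properties}

We state the classical facts in terms of $h(Y^*)=C(A)+\frac12\log(2\pi\rme)$. Inequality~\eqref{eq:KKT} is Smith's optimality (KKT) condition~\cite{Smith}. In~\eqref{eq:entropy}, the lower bound is Shannon's~\cite{Shannon} and the upper bound is McKellips'~\cite{McKellips,TKB}.

\begin{lem}\label{lem:classical}
For every $A>0$,
\begin{equation}\label{eq:KKT}
\bbE\big[\log f_{Y^*}(x+Z)\big]\ge-h(Y^*),\qquad x\in[-A,A],
\end{equation}
and
\begin{equation}\label{eq:entropy}
\sqrt{4A^2+2\pi\rme}\le\rme^{h(Y^*)}\le2A+\sqrt{2\pi\rme}.
\end{equation}
\end{lem}

The following consequence is the key step.

\begin{prop}\label{prop:moments}
For every $A>0$ and every integer $n\ne0$,
\begin{equation}\label{eq:moments}
|t_n(X^*)|^2\le\frac{\pi\rme}{2A^2}\exp\left(\frac{2\pi^2n^2}{A^2}\right).
\end{equation}
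\end{prop}

\begin{proof}
The function $g(x)=\bbE[f_{Y^*}(x+Z)]=(f_{Y^*}*\phi)(x)$ is the density of $X^*+\sqrt2\,Z$. For $x\in[-A,A]$, Jensen's inequality, \eqref{eq:KKT} and~\eqref{eq:entropy} give, in turn,
\begin{equation}\label{eq:jensen}
g(x)\ge\exp\Big(\bbE\big[\log f_{Y^*}(x+Z)\big]\Big)\ge\rme^{-h(Y^*)}\ge\frac1{2A+\sqrt{2\pi\rme}}=:\lambda.
\end{equation}
Thus $g-\lambda\mathbf 1_{[-A,A]}$ is nonnegative on $\bbR$, and its integral is $1-2A\lambda$. Since $\rme^{i\pi nx/A}$ integrates to zero over $[-A,A]$,
\begin{equation}
\left|\int_\bbR\rme^{i\pi nx/A}g(x)\,\rmd x\right|
=\left|\int_\bbR\rme^{i\pi nx/A}\big(g(x)-\lambda\mathbf 1_{[-A,A]}(x)\big)\,\rmd x\right|
\le1-2A\lambda\le\frac{\sqrt{2\pi\rme}}{2A}.
\end{equation}
By independence of $X^*$ and $Z$, the left-hand side equals $|t_n(X^*)|\,\rme^{-\pi^2n^2/A^2}$. Squaring gives~\eqref{eq:moments}.
\end{proof}

\begin{rem}
The closest statement to~\eqref{eq:jensen} that we know is in~\cite[Lemma~2]{FBD}. There the optimality condition, Jensen's inequality and a Lipschitz estimate give $f_{Y^*}\ge\rme^{-b_0}\rme^{-h(Y^*)}$ on $[-A,A]$, with $b_0=2/\sqrt\pi+1/\pi$. Passing from $f_{Y^*}$ to $g$ removes the factor $\rme^{-b_0}$, and this is what makes the leftover mass $O(1/A)$. By comparison, the relative entropy bound of~\cite{WBD} and Pinsker's inequality give a total variation error $O(1/\sqrt A)$, from which Lemma~\ref{lem:fejer} would yield only linear growth.
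\end{rem}

\subsection{Proof of the Main Theorem}\label{sec:proof}

Let $K=|\supp(P_{X^*})|$ and $r=2\pi K/A$. Choose $N=\lceil4K/3\rceil\ge2$, so that $1/N\le3/(4K)$ and $N-1\le4K/3$. Lemma~\ref{lem:fejer} and Proposition~\ref{prop:moments} give
\begin{equation}
\frac1{4K}\le\max_{0<|n|<N}|t_n(X^*)|^2\le\frac{\pi\rme}{2A^2}\,\rme^{8r^2/9}.
\end{equation}
Multiply by $4KA$ and use $r\le\frac32\big(1+\frac{r^2}9\big)\le\frac32\rme^{r^2/9}$ to obtain
\begin{equation}
A\le\rme\,r\,\rme^{8r^2/9}\le\frac{3\rme}2\,\rme^{r^2}.
\end{equation}
Hence $r^2\ge\log^+(cA)$, which is the first bound in~\eqref{eq:main}.

The second bound is the entropy argument of~\cite{DYPS}. Since $\log K\ge H(X^*)\ge I(X^*;Y^*)$, the lower bound in~\eqref{eq:entropy} gives
\begin{equation}
K\ge\frac{\rme^{h(Y^*)}}{\sqrt{2\pi\rme}}\ge\sqrt{1+\frac{2A^2}{\pi\rme}}>1.
\end{equation}
As $K$ is an integer, this also shows that $K\ge2$. \qed

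\begin{rem}\label{rem:collision}
The proof of the first bound uses only that $K\ge1$ is a real number with $1/K\le\sum_jp_j^2$. It therefore applies unchanged to $K=1/\sum_jp_j^2$.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

The $A\sqrt{\log A}$ bound of Wang, Barletta and Dytso follows from the pointwise inequality~\eqref{eq:jensen} and the expansion of a square. The argument is explicit and covers all amplitudes at once. It uses only the total mass of $g-\lambda\mathbf 1_{[-A,A]}$, and it does not reach the true order $A^{4/3}$. It would be interesting to know whether a weighted estimate of this nonnegative function gives a comparably short proof of that rate.

\appendix
\section{Proof of Lemma~\ref{lem:classical}}\label{sec:appendix}

These arguments are standard and are included only for completeness.

\emph{Optimality condition.} Fix $x\in[-A,A]$ and $s\in(0,1)$. The density $f_s=(1-s)f_{Y^*}+s\phi(\cdot-x)$ is the output density of an admissible input. Optimality of $Y^*$ and Gibbs' inequality $-\int f_{Y^*}\log f_s\ge h(Y^*)$ give
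\begin{equation}
h(Y^*)\ge-\int_\bbR f_s\log f_s\ge(1-s)h(Y^*)-s\,\bbE[\log f_s(x+Z)].
\end{equation}
Since $f_s\le f_{Y^*}+s$, it follows that $\bbE[\log(f_{Y^*}(x+Z)+s)]\ge-h(Y^*)$. Monotone convergence as $s\downarrow0$ gives~\eqref{eq:KKT}.

\emph{Lower bound in~\eqref{eq:entropy}.} Let $U$ be uniform on $[-A,A]$ and independent of $Z$. By optimality and the entropy power inequality~\cite[Ch.~17]{CT},
\begin{equation}
\rme^{2h(Y^*)}\ge\rme^{2h(U+Z)}\ge\rme^{2h(U)}+\rme^{2h(Z)}=4A^2+2\pi\rme.
\end{equation}

\emph{Upper bound in~\eqref{eq:entropy}.} Let $v(y)=\frac12\big((|y|-A)^2-1\big)$ for $|y|>A$, and $v(y)=0$ otherwise. Then $\int_\bbR\rme^{-v}=2A+\sqrt{2\pi\rme}$, so Gibbs' inequality gives
\begin{equation}
h(Y^*)\le\log\big(2A+\sqrt{2\pi\rme}\big)+\bbE[v(Y^*)].
\end{equation}
Given $X^*=x$, each of the two tails contributes to $2\,\bbE[v(x+Z)]$ a term of the form
\begin{equation}
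\int_a^\infty\big((z-a)^2-1\big)\phi(z)\,\rmd z
\le\int_a^\infty\big(z(z-a)-1\big)\phi(z)\,\rmd z
=\Big[-(z-a)\phi(z)\Big]_a^\infty=0,
\end{equation}
where $a=A\mp x\ge0$. Therefore $\bbE[v(Y^*)]\le0$. \qed

\end{document}
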